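# Finite-dimensional attractors for doubly nonlinear Allen–Cahn equations without uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the long-time behavior of the equation $|u_t|^{p-2}u_t-\Delta u+g(x,u)=0$ in a bounded domain of any dimension, where $p>2$ is subcritical and $g$ is smooth and non-monotone in $u$. Its solutions are not unique in general, even on the global attractor. We prove that the multi-valued dynamical system of all strong solutions nevertheless has an exponential attractor. In particular, its global attractor has finite fractal dimension. The proof combines a change of time scale with elliptic unique continuation. The result is then applied to Gurtin's generalized Allen–Cahn equation.

## 1. Introduction

Let $\Omega$ be a bounded domain of $\mathbb R^N$, $N\ge1$, with $C^2$ boundary, and let $\alpha(r)=|r|^{p-2}r$ with
$$2<p<2^*:=\frac{2N}{(N-2)_+}.\tag{1.1}$$
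We consider the doubly nonlinear problem
$$\alpha(u_t)-\Delta u+g(x,u)=0\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty).\tag{1.2}$$
For $g=\partial_rW-f$ with a double-well potential $W$, this is the generalized Allen–Cahn equation of Gurtin [12] with kinetic modulus $|u_t|^{p-2}$. Since the modulus vanishes with the velocity, a solution may rest at an unstable equilibrium for an arbitrary time and then leave it (see Remark 7.2). Thus (1.2) does not generate a semigroup in general.

Akagi [1] treated such equations by means of Ball's generalized semiflows [3] and proved the existence of a global attractor. See also [19, 20] for Hilbert space settings. That theory gives a compact attractor. It leaves open whether the long-time dynamics has finitely many degrees of freedom.

The usual proofs of finite dimensionality [8, 9, 16] require Lipschitz dependence on the initial data. The closest results for doubly nonlinear equations have this character. Schimperna and Segatti [18] constructed exponential attractors when $\alpha'$ is bounded below by a positive constant. Efendiev and Zelik [11] allowed a degeneracy in $u_t$ at some points of the domain, under assumptions which yield uniqueness. The recent results on nonsmooth equations in [17] also concern single-valued systems. On the other hand, degenerate diffusion can make an attractor infinite-dimensional [10], and no dimension bound is available within the class of merely continuous nonlinearities [15]. To our knowledge, the dimension of the attractor of (1.2) has not been known to be finite in the presence of non-uniqueness.

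The first purpose of this paper is to prove that (1.2) has an exponential attractor (see Theorem 2.3). No solution is discarded. We assume neither smallness nor analyticity of $g$, nor hyperbolicity of equilibria. The proof has three ingredients.

1. A change of time scale removes the waiting times.
2. The time derivative of the difference of two solutions is controlled only where their velocities do not vanish. Elliptic unique continuation extends control of the difference to all of $\Omega$. Hence a time step adds only finitely many parameters, even if solutions branch during it.
3. Except on a *bounded number* of time steps, the direction of the velocity is close to a solution of an elliptic equation, so the velocity is relatively small only on a small set. On all the other steps, Lipschitz and squeezing estimates hold.

Some of the tools have antecedents. Time changes between gradient flows with different exponents are studied in [21]. Monotone Rayleigh quotients appear in [4, 14]. The idea that a degeneracy confined to a small set is harmless is close to [11]. The covering argument adapts [9, 16].

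The second purpose is to apply this result to the attractor constructed in [1] (see Theorem 7.1).

The paper has seven sections. Section 2 contains the setting and the main result. Section 3 gives dissipative estimates, and Section 4 introduces the new time scale. Differences of solutions are estimated in Section 5, and the exponential attractor is constructed in Section 6. Section 7 is devoted to Allen–Cahn equations.

**Notation.** We write $|\cdot|_r$ for the norm of $L^r=L^r(\Omega)$, $r'$ for the conjugate exponent, and $\|z\|=|\nabla z|_2$ for the norm of $H_0^1$. Distances and diameters refer to $H^1_0$ unless stated otherwise. We set $Z=\{z\in H_0^1:\Delta z\in L^{p'}\}$ and $\|z\|_Z=|\Delta z|_{p'}$. By (1.1), the embeddings $Z\subset H_0^1\subset L^p$ are compact. We abbreviate $g(\cdot,u)$ to $g(u)$. The letters $C,c$ denote positive constants which may change from line to line and do not depend on the solutions.

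## 2. Setting and main result

We make the following assumptions.

**(g1)** $g$ is a Carathéodory function, and there is $M>0$ such that $g(x,r)r\ge0$ for $|r|\ge M$.

**(g2)** $g(x,\cdot)\in C^2([-M,M])$, and $|g|+|g_r|+|g_{rr}|\le K$ on $\Omega\times[-M,M]$.

**Definition 2.1.** A *solution* of (1.2) is a function $u\in C([0,\infty);H_0^1)$ such that $u\in W^{1,p}(0,t;L^p)$ and $\Delta u\in L^{p'}(0,t;L^{p'})$ for all $t>0$, and such that the equation holds a.e. For $B\subset H^1_0$ we put
$$T(t)B=\{u(t): u\text{ is a solution},\ u(0)\in B\}.$$

Translates and concatenations of solutions are solutions, so $T(t)T(s)=T(t+s)$. Let $\mathcal N(A,\varepsilon)$ be the least number of sets of diameter at most $\varepsilon$ which cover $A$. The fractal dimension of $A$ is
$$\dim_FA=\limsup_{\varepsilon\to0}\frac{\log\mathcal N(A,\varepsilon)}{\log(1/\varepsilon)}.$$

**Definition 2.2.** A compact set $\mathcal M\subset H_0^1$ is an *exponential attractor* if the following hold.

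(i) $\dim_F\mathcal M<\infty$.

(ii) $T(t)\mathcal M\subset\mathcal M$ for all $t\ge0$.

(iii) There is $\omega>0$ such that every bounded $B\subset H_0^1$ satisfies $\operatorname{dist}(T(t)B,\mathcal M)\le C_Be^{-\omega t}$ for large $t$. Here $\operatorname{dist}$ is the Hausdorff semidistance.

Our main result is the following.

**Theorem 2.3.** *Assume (1.1), (g1) and (g2). Then (1.2) has an exponential attractor $\mathcal M$, which is bounded in $L^\infty$. In particular, every bounded invariant subset of $H_0^1$ is contained in $\mathcal M$ and has finite fractal dimension.*

We shall use the following known facts.

**(P1) Chain rule** [5, 6]. Let $\phi$ be proper, convex and lower semicontinuous on a reflexive space $\mathcal X$. Let $1<r<\infty$, $u\in W^{1,r}(0,t;\mathcal X)$ and $\xi\in L^{r'}(0,t;\mathcal X^*)$, with $\xi\in\partial\phi(u)$ a.e. Then $\phi(u)$ is absolutely continuous and $\phi(u)'=\langle\xi,u'\rangle$.

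**(P2) Gradient flows** [5, Théorème 3.6]. If $\mathcal X$ is a Hilbert space, $h\in L^2(0,t;\mathcal X)$ and $\phi(\xi_0)<\infty$, then $\xi'+\partial\phi(\xi)\ni h$, $\xi(0)=\xi_0$, has a solution in $H^1(0,t;\mathcal X)$.

**(P3) Lewy–Stampacchia inequality** [22, Chapter 4]. Let $u\in Z$, and let $w$ minimize $\|w\|$ among all $w\in H_0^1$ with $w\ge u-M$. Then $\zeta=-\Delta w$ satisfies $0\le\zeta\le(-\Delta u)_+$ and $\zeta(w-u+M)=0$ a.e.

**(P4) Unique continuation** [2, 7]. If $z\in H_0^1$ solves $-\Delta z+az=0$ with $a\in L^\infty$, and $z$ vanishes on a set of positive measure, then $z=0$.

We also need an elementary fact. Suppose that $h'\le k$ in distributions on an interval, with $h,k\in L^1_{\rm loc}$. Then $h$ is locally of bounded variation, and we take its right-continuous representative. Mollification shows that
$$\phi(h)'\le\phi'(h)k\quad\text{for every non-decreasing }\phi\in C^1.\tag{2.1}$$

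## 3. Dissipative estimates

For $|u|\le M$ define the energy
$$E(u)=\tfrac12\|u\|^2+\int_\Omega\int_0^{u}g(x,r)\,dr\,dx.$$
By (P1), solutions with $|u|\le M$ satisfy
$$\frac d{dt}E(u)=-|u_t|_p^p.\tag{3.1}$$

**Proposition 3.1.** *There is $R>0$ such that $B_0=\{y\in H_0^1:|y|\le M,\ E(y)\le R\}$ is positively invariant and absorbs every bounded set in finite time.*

*Proof.* For $y\in L^p$ put
$$\Phi(y)=\inf\{\tfrac12\|w\|^2:w\in H_0^1,\ w\ge y-M\}.$$
This functional is convex and lower semicontinuous on $L^p$. It vanishes exactly when $y\le M$, and $\Phi(y)\le\frac12\|y\|^2$.

Let $u$ be a solution, and let $w,\zeta$ correspond to $u(t)$ as in (P3). If $\tilde w\in H^1_0$ and $\tilde w\ge y-M$, then
$$\tfrac12\|\tilde w\|^2\ge\tfrac12\|w\|^2+\int_\Omega\zeta(\tilde w-w)\ge\Phi(u)+\int_\Omega\zeta(y-u).$$
Hence $\zeta\in\partial\Phi(u)$.

Since $w\ge0$, on the set $\{\zeta>0\}$ we have $u\ge M$ and $-\Delta u\ge\zeta$. There, (g1) gives $\alpha(u_t)\le-\zeta$. Moreover, $\|w\|\le C|\zeta|_{p'}$. Thus (P1) yields
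$$\frac d{dt}\Phi(u)\le-|\zeta|_{p'}^{p'}\le-c\,\Phi(u)^{p'/2}.$$
As $p'<2$, the quantity $\Phi(u)$ vanishes after a time $C\|u(0)\|^{2-p'}$ and then remains zero. The same argument applies to $-u$.

Once $|u|\le M$, testing (1.2) by $u$ gives $E(u)\le C+C|u_t|_p^{p-1}$. By (3.1), $\frac d{dt}E\le-c(E-C)_+^{p'}$. Since $p'>1$, we have $E\le R$ one unit of time later, with $R$ independent of $u$. ∎

Fix $\nu>2$ such that $\nu\ge N$ and $p<2\nu/(\nu-2)$, and put $r_0=\max\{\nu,p\}$. Then $H^1_0$ is embedded in $L^{2\nu/(\nu-2)}$, and compactly in $L^{2r_0'}$.

The next estimates must hold for every solution, so they cannot be obtained merely by approximating (1.2).

**Proposition 3.2.** *Let $u$ be a solution with $u(0)\in B_0$. Then $u_t\in C((0,\infty);L^p)\cap L^2_{\rm loc}((0,\infty);H_0^1)$, and*
$$\partial_t\alpha(u_t)=\Delta u_t-g_r(u)u_t,\qquad \frac1{p'}\frac d{dt}|u_t|_p^p=-\|u_t\|^2-\int_\Omega g_r(u)u_t^2.\tag{3.2}$$
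*Moreover, there is $t_*>1$, independent of $u$, such that $|u_t(t)|_{2r_0}\le C$ for $t\ge t_*-1$.*

*Proof.* Put $F=-g(u)$, so that $F_t=-g_r(u)u_t\in L^2_{\rm loc}([0,\infty);H^{-1})$. On $H^{-1}$ consider $\phi(\xi)=|\xi|_{p'}^{p'}/p'$, extended by $+\infty$ outside $L^{p'}$. Its subdifferential is $-\Delta\alpha^{-1}(\xi)$, defined when $\alpha^{-1}(\xi)\in H_0^1$.

Take any $t_0$ with $u(t_0)\in Z$. By (P2), there is a solution of
$$\xi_t-\Delta v=F_t,\qquad \xi=\alpha(v),\qquad \xi(t_0)=\Delta u(t_0)+F(t_0),$$
with $v\in L^2_{\rm loc}([t_0,\infty);H_0^1)$. The function $\tilde u=u(t_0)+\int_{t_0}^tv$ satisfies
$$\alpha(\tilde u_t)-\Delta\tilde u=F=\alpha(u_t)-\Delta u.$$
Testing the difference by $\tilde u_t-u_t$ shows that $\|\tilde u-u\|$ is non-increasing. Hence $\tilde u=u$ and $v=u_t$.

Now (P1) gives (3.2). The function $\xi$ is weakly continuous in $L^{p'}$ and has continuous norm. It is therefore continuous, and so $v$ is continuous in $L^p$.

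Let $r\ge2$ and $s=r+p-2$. Test the first equation of (3.2) by $\min\{|v|,n\}^{r-2}v$, which is justified by (P1) in $H^{-1}$, and let $n\to\infty$. For $t_1<t_2$ we obtain
$$|v(t_2)|_s^s+\int_{t_1}^{t_2}\big\||v|^{r/2}\big\|^2dt\le C_s|v(t_1)|_s^s+C_s\int_{t_1}^{t_2}(1+|v|_s^s)\,dt.$$
Suppose that the integrals of $|v|_s^s$ over unit time intervals are uniformly bounded. Then, one unit of time later, so are $|v(t)|_s$ and the unit-time integrals of $\||v|^{r/2}\|^2$. Since
$$\int_\Omega|v|^{r+2s/\nu}\le C\big\||v|^{r/2}\big\|^2\,|v|_s^{2s/\nu},$$
the same supposition then holds with $s$ replaced by $r+2s/\nu\ge s+(2p/\nu-p+2)$.

The increment $2p/\nu-p+2$ is positive, and the supposition holds for $s=p$ by (3.1). Finitely many repetitions finish the proof. ∎

Put $B_1=T(t_*)B_0$ and $S(t)=T(t)B_1$. The sets $S(t)$ decrease with $t$, are positively invariant, absorb bounded sets and contain all equilibria. By concatenation, solutions starting in $B_1$ satisfy $|u_t|_{2r_0}+\|u\|_Z\le C$ for all $t\ge0$.

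**Lemma 3.3.** *Every sequence of solutions starting in $B_1$ has a subsequence converging to a solution in $C([0,t];H_0^1)$ for all $t$. Consequently, $\mathcal A:=\bigcap_{t\ge0}S(t)=\bigcap_{t\ge0}\overline{S(t)}$.*

*Proof.* The solutions $u_n$ are bounded in $Z$ and uniformly Lipschitz in $L^p$. Hence a subsequence converges in $C([0,t];H^1_0)$, for every $t$, to some $u$. Moreover, $\partial_tu_n\to u_t$ weakly in $L^p(0,t;L^p)$, and $\alpha(\partial_tu_n)\to\xi:=\Delta u-g(u)$ weakly in the dual space. By (3.1) and (P1),
$$\int_0^t\langle\alpha(\partial_tu_n),\partial_tu_n\rangle\to E(u(0))-E(u(t))=\int_0^t\langle\xi,u_t\rangle.$$
Maximal monotonicity gives $\xi=\alpha(u_t)$. Since $u(0)\in B_0$, we also obtain $\overline{S(t+t_*)}\subset S(t)$. ∎

## 4. An intrinsic time scale

From now on all solutions start in $B_1$. On a time interval where $u_t(t)\ne0$ in $L^p$, introduce a new time $\tau$ by
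$$d\tau=|u_t|_p^{2-p}\,dt.$$
This is a $C^1$ change of variable, and $d\tau/dt\ge c_0$ for a constant $c_0>0$. We call $u$, as a function of $\tau$, an *arc*. Its *length* is the length of its $\tau$-interval. Primes now denote derivatives in $\tau$. Put
$$v=u',\qquad\rho=|v|_p=|u_t|_p^{p-1},\qquad\theta=\frac v\rho,\qquad Q=\|\theta\|^2+\int_\Omega g_r(u)\theta^2 .$$
Let $J(v)=|v|_p^{2-p}\alpha(v)=\rho\,\alpha(\theta)$. Then (1.2), (3.1) and (3.2) become
$$J(v)=\Delta u-g(u),\qquad J(v)'=\Delta v-g_r(u)v,\qquad\rho'=-Q\rho,\qquad E(u)'=-\rho^2.\tag{4.1}$$
There are constants $K_0$ and $\bar\rho$ such that $Q\ge\|\theta\|^2-K_0$ and $\rho\le\bar\rho$. Also $|v|_{2r_0}\le C$. By interpolation, there is an integer $k\ge1$ such that
$$|v|_{r_0}\le C\rho^\gamma,\qquad\gamma:=\frac2{k+1}.\tag{4.2}$$
Finally, set $\beta(r)=|r|^{p/2-1}r$.

**Lemma 4.1.** *Let $v_i=\rho_i\theta_i$ with $\rho_i>0$ and $|\theta_i|_p=1$, and put $D=\langle J(v_1)-J(v_2),v_1-v_2\rangle$. Then*
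$$D\ge(\rho_1-\rho_2)^2+c\,\rho_1\rho_2|\beta(\theta_1)-\beta(\theta_2)|_2^2,\tag{4.3}$$
$$|\alpha(\theta_1)-\alpha(\theta_2)|_{p'}\le C|\beta(\theta_1)-\beta(\theta_2)|_2,\tag{4.4}$$
$$|J(v_1)-J(v_2)|_{p'}^2+\int_\Omega(|\theta_1|+|\theta_2|)^{p-2}(v_1-v_2)^2\le CD.\tag{4.5}$$

*Proof.* Put $A=|\theta_1|+|\theta_2|$, so that $|A|_p\le2$. The three functions
$$(\alpha(\theta_1)-\alpha(\theta_2))(\theta_1-\theta_2),\qquad A^{p-2}(\theta_1-\theta_2)^2,\qquad(\beta(\theta_1)-\beta(\theta_2))^2$$
are pointwise comparable. Hence (4.3) follows from the identity
$$D=(\rho_1-\rho_2)^2+\rho_1\rho_2\langle\alpha(\theta_1)-\alpha(\theta_2),\theta_1-\theta_2\rangle.$$
Hölder's inequality and $|\alpha(\theta_1)-\alpha(\theta_2)|\le CA^{p-2}|\theta_1-\theta_2|$ give (4.4).

For (4.5), assume $\rho_1\ge\rho_2$ and write
$$v_1-v_2=(\rho_1-\rho_2)\theta_1+\rho_2(\theta_1-\theta_2),$$
$$J(v_1)-J(v_2)=(\rho_1-\rho_2)\alpha(\theta_1)+\rho_2(\alpha(\theta_1)-\alpha(\theta_2)).$$
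Now apply (4.3), (4.4) and $\rho_2^2\le\rho_1\rho_2$. ∎

For two arcs $u_1,u_2$ on a common interval, put
$$z=u_1-u_2,\qquad a=\int_0^1g_r(u_2+sz)\,ds,\qquad q=\|z\|^2+\int_\Omega az^2 .$$
Then $|a|\le K$ and $|a'|\le K(|v_1|+|v_2|)$. By (4.1) and (P1),
$$\Delta z-az=J(v_1)-J(v_2),\qquad q'=-2D+\int_\Omega a'z^2.\tag{4.6}$$

**Lemma 4.2.** *Along every arc, $\beta(\theta)$ is locally of class $H^1$ with values in $L^2$. Put $\mu=|\beta(\theta)'|_2$ and $K_1=K_0+1$. There is a constant $C_1$ such that*
$$Q'+c\mu^2\le C_1\rho^\gamma(Q+K_1)\quad\text{in distributions},\tag{4.7}$$
$$|\Delta\theta-g_r(u)\theta+Q\alpha(\theta)|_{p'}\le C\mu\quad\text{a.e.}\tag{4.8}$$

*Proof.* Apply (4.6) to $u_1=u(\cdot+h)$ and $u_2=u$. As $h\to0$, we have $z/h\to v$ in $L^2_{\rm loc}(H_0^1)$ and $q/h^2\to\rho^2Q$ in $L^1_{\rm loc}$. By (4.2),
$$\int_\Omega|a'|z^2\le C(\rho_1^\gamma+\rho_2^\gamma)\|z\|^2.$$
Divide the second identity of (4.6) by $h^2$ and integrate it against a non-negative test function. By (4.3), the difference quotients of $\beta(\theta)$ are locally bounded in $L^2(L^2)$. Lower semicontinuity then gives
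$$(\rho^2Q)'+2(\rho')^2+c\rho^2\mu^2\le C\rho^{2+\gamma}\|\theta\|^2 .$$
In particular, $Q$ is locally of bounded variation and $\rho$ is locally Lipschitz. Since $(\rho^2Q)'=\rho^2Q'-2(\rho')^2$, we obtain (4.7).

Finally, (4.1) gives $\alpha(\theta)'=\Delta\theta-g_r(u)\theta+Q\alpha(\theta)$. Thus (4.8) follows from (4.4). ∎

Define
$$H=(Q+K_1)e^{C_1\rho^\gamma/\gamma},\qquad H_0=(1+K_1)e^{C_1\bar\rho^\gamma/\gamma}.$$
We call an arc *regular* if $H\le H_0$ on it.

**Lemma 4.3.** *Every arc consists of an initial part, on which $H>H_0$ and $Q>1$, followed by a regular part. Either part may be empty. On regular arcs,*
$$|Q|+\|\theta\|+\|u'\|\le C,\qquad Q'+c\mu^2\le C\rho^\gamma.\tag{4.9}$$

*Proof.* Clearly $H>H_0$ implies $Q>1$. By (2.1), (4.1) and (4.7),
$$(\log H)'\le C_1\rho^\gamma(1-Q).$$
Applying (2.1) again shows that $(\log H-\log H_0)_+^2$ is non-increasing. This proves the first assertion. The bounds (4.9) follow from $\|\theta\|^2-K_0\le Q\le H_0$ and (4.7). ∎

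The bound on $\|\theta\|$ holds at every $\tau$, because $\theta$ is continuous in $L^p$. The next lemma says that the direction $\theta$ can turn appreciably only a bounded number of times.

**Lemma 4.4.** *For every regular arc and all non-overlapping subintervals $I_j$ of length at most one,*
$$\sum_j\Big(\int_{I_j}\mu^2\,d\tau\Big)^{2k+1}\le C.$$
*The constant is independent of the arc and of its length.*

*Proof.* Put $b=\rho^\gamma$. Then $b'=-\gamma Qb$ and $Q'\le Cb$. Moreover, $\int b^{k+1}=\int\rho^2\le C$ by (4.1). By (2.1) and Young's inequality,
$$(Q^{2k-1}b)'\le CQ^{2k-2}b^2-\gamma Q^{2k}b\le Cb^{k+1}-\frac\gamma2Q^{2k}b .$$
Since $Q$ and $b$ are bounded, it follows that $\int Q^{2k}b\le C$.

Now $Q^{2k+1}$ is bounded and satisfies $(Q^{2k+1})'\le CQ^{2k}b$. Its total variation is therefore at most $C$. Let $d_j$ be the increment of $Q$ over $I_j$. The inequality $|s-t|^{2k+1}\le4^k|s^{2k+1}-t^{2k+1}|$ gives $\sum_j|d_j|^{2k+1}\le C$.

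Finally, (4.9) yields $c\int_{I_j}\mu^2\le|d_j|+C\int_{I_j}b$, and
$$\sum_j\Big(\int_{I_j}b\Big)^{2k+1}\le\int b^{2k+1}\le C\int b^{k+1}\le C.\qquad∎$$

**Lemma 4.5.** *Given $\ell\in(0,1]$ and $\varepsilon>0$, there are $\delta,\kappa>0$ with the following property. If a regular arc satisfies $\int_I\mu^2\le\delta$ on an interval $I$ of length $\ell$, then*
$$\operatorname{meas}\{x\in\Omega:|\theta(x,\tau)|^{p/2}<\kappa\}\le\varepsilon\quad\text{for all }\tau\in I.$$

*Proof.* Otherwise there are regular arcs and times $\tau_n\in I_n$ such that
$$\int_{I_n}\mu_n^2\to0,\qquad \operatorname{meas}\{|\theta_n(\tau_n)|^{p/2}<1/n\}>\varepsilon.$$
Choose $\sigma_n\in I_n$ at which (4.8) holds and $\mu_n(\sigma_n)\to0$. Along a subsequence, $\theta_n(\sigma_n)\to\theta$ weakly in $H_0^1$ and strongly in $L^p$, $Q_n(\sigma_n)\to Q$, and $g_r(u_n(\sigma_n))\to a$ weakly-$*$ in $L^\infty$. Hence
$$-\Delta\theta+a\theta=Q|\theta|^{p-2}\theta,\qquad|\theta|_p=1 .$$
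Since $p$ is subcritical, $\theta$ is bounded by the usual elliptic bootstrap. By (P4), $\theta\ne0$ a.e.

On the other hand, $|\beta(\theta_n(\tau_n))-\beta(\theta_n(\sigma_n))|_2\le\int_{I_n}\mu_n\to0$. Thus $\theta_n(\tau_n)\to\theta$ in measure, which is a contradiction. ∎

## 5. Differences of two solutions

Throughout this section, $u_1,u_2$ are regular arcs on a common interval, and we use the notation of (4.6). Put
$$\chi=|\theta_1|^{p/2}+|\theta_2|^{p/2},\qquad Y=\int_\Omega\chi|z|,\qquad\tilde\mu=1+\mu_1+\mu_2 .$$
Then $Y\le2|z|_2$. By Lemma 4.4, $\int_I\tilde\mu^2\le C$ on intervals of length at most one.

**Lemma 5.1.** *The function $Y$ is absolutely continuous, and almost everywhere*
$$\|z\|_Z^2\le C(D+Y^2),\tag{5.1}$$
$$q'+D\le CY^2,\tag{5.2}$$
$$|Y'|\le C\sqrt D+\tilde\mu|z|_2\le C\tilde\mu(\sqrt D+Y).\tag{5.3}$$

*Proof.* We first prove two stationary inequalities. Let $\theta_1,\theta_2$ range over a fixed bounded subset of $H^1_0$, with $|\theta_i|_p=1$. Let $|a|\le K$, and let $0\le w\le C(|\theta_1|+|\theta_2|)$ with $|w|_{r_0}\le C$. We claim that, uniformly in these data, for all $z\in Z$ and $\varepsilon>0$,
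$$\|z\|_Z\le C\big(|\Delta z-az|_{p'}+Y\big),\qquad\int_\Omega wz^2\le\varepsilon\|z\|^2+C_\varepsilon Y^2.\tag{5.4}$$

If the first inequality fails, there are data with $\|z_n\|_Z=1$, $|\Delta z_n-a_nz_n|_{p'}\to0$ and $Y_n\to0$. Along a subsequence, $z_n\to z$ in $H_0^1$, $\theta_{i,n}\to\theta_i$ in $L^p$, and $a_n\to a$ weakly-$*$. Then $\Delta z=az$ and $\chi z=0$, while $\chi\not\equiv0$. By (P4), $z=0$. This forces $\|z_n\|_Z\to0$, a contradiction.

If the second inequality fails, there are data with $\|z_n\|=1$ and $\int w_nz_n^2\ge\varepsilon+nY_n^2$. These integrals are bounded, so $Y_n\to0$. Along a subsequence, $z_n\to z$ in $L^{2r_0'}$, $\theta_{i,n}\to\theta_i$ in $L^p$, and $w_n\to w$ weakly in $L^{r_0}$. Again $\chi z=0$, and hence $wz=0$. Thus $\int w_nz_n^2\to0$, a contradiction.

Now (5.1) follows from (4.5), (4.6) and (5.4). For (5.2), apply (5.4) with $w=|v_1|+|v_2|$ in (4.6). Take $\varepsilon$ so small that, by (5.1), the term involving $\|z\|^2$ contributes at most $D+CY^2$.

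Finally, $|\chi'|_2\le\mu_1+\mu_2$. Since $z'=v_1-v_2$, inequality (4.5) gives
$$\int_\Omega\chi|z'|\le2\big||\theta_1|+|\theta_2|\big|_2\Big(\int_\Omega(|\theta_1|+|\theta_2|)^{p-2}(z')^2\Big)^{1/2}\le C\sqrt D .$$
Together with (5.1), this proves (5.3). ∎

Let $P$ be a spectral projection of $-\Delta$ of finite rank such that $K|z-Pz|_2^2\le\frac12\|z\|^2$ on $H^1_0$. Then
$$\|z\|^2\le2q+2K|Pz|_2^2.\tag{5.5}$$
The next estimate replaces continuous dependence on the data. Note that its last term is evaluated at the *final* time.

**Lemma 5.2.** *There is $\ell\in(0,1]$ such that, whenever $0\le\tau_1-\tau_0\le\ell$,*
$$\|z(\tau_1)\|\le C\big(\|z(\tau_0)\|+|Pz(\tau_1)|_2\big).$$

*Proof.* Let $I=[\tau_0,\tau_1]$. Gronwall's inequality in (5.3), together with $\int_I\tilde\mu^2\le C$, gives
$$\sup_IY^2\le C\Big(\|z(\tau_0)\|^2+\int_ID\Big).$$
Integrating (5.2), we find
$$q(\tau_1)+\int_ID\le q(\tau_0)+C\ell\Big(\|z(\tau_0)\|^2+\int_ID\Big),$$
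with $C$ independent of $\ell$. Choose $\ell$ with $C\ell\le1$. Then $q(\tau_1)\le C\|z(\tau_0)\|^2$, and (5.5) completes the proof. ∎

We fix this $\ell$ for the rest of the paper.

**Lemma 5.3.** *There are $\delta,L,C_2>0$ and a finite set $G\subset[0,\ell]$ with the following property. If $\int_I\mu_1^2\le\delta$ on $I=[\tau_0,\tau_0+\ell]$, then*
$$\sup_I\|z\|\le L\|z(\tau_0)\|,\qquad\|z(\tau_0+\ell)\|\le\frac14\|z(\tau_0)\|+C_2\max_{s\in G}|z(\tau_0+s)|_2 .$$

*Proof.* Given $\varepsilon>0$, take $\delta$ and $\kappa$ from Lemma 4.5. Then on $I$,
$$|z|_1\le\varepsilon^{1/2}|z|_2+Y/\kappa.\tag{5.6}$$
We also use Ehrling's inequalities, valid for every $\eta>0$:
$$|z|_2\le\eta\|z\|+C_\eta|z|_1,\qquad\|z\|\le\eta\|z\|_Z+C_\eta|z|_1.\tag{5.7}$$

*Step 1: the Lipschitz estimate.* Choose $\eta$ with $16K\eta^2\le1$, and then $\varepsilon_0$ with $C_\eta\varepsilon_0^{1/2}\le\frac12$. Let $\delta_0$ correspond to $\varepsilon_0$, and assume $\delta\le\delta_0$. By (5.6) and (5.7), there is a constant $\Lambda$ such that
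$$K|z|_2^2\le\tfrac12\|z\|^2+\Lambda Y^2\quad\text{on }I.$$
Hence $\Gamma=q+\Lambda Y^2$ satisfies $\frac12\|z\|^2\le\Gamma\le C\|z\|^2$. By (5.2), (5.3) and Young's inequality,
$$\Gamma'+\tfrac12D\le C\tilde\mu^2\Gamma.$$
Put $d=\|z(\tau_0)\|$. Gronwall's inequality and (5.1) give
$$\|z(\tau)\|\le L\|z(\sigma)\|\quad(\sigma,\tau\in I,\ \sigma\le\tau),\qquad\int_I\big(D+\|z\|_Z^2\big)\le L^2d^2.\tag{5.8}$$
The constant $L$ does not change if $\delta$ is decreased further.

*Step 2: the squeezing estimate.* By (5.7) and (5.8), for any new $\eta>0$,
$$\|z(\tau_0+\ell)\|\le\frac L\ell\int_I\|z\|\le\frac{L^2\eta}{\sqrt\ell}\,d+LC_\eta\sup_I|z|_1 .$$
Fix $\eta$ so that the first term is at most $d/12$. Next insert (5.6), and fix $\varepsilon\le\varepsilon_0$ so that the term containing $\varepsilon^{1/2}$ is at most $d/12$. This determines $\kappa$ and $\delta\le\delta_0$. We obtain
$$\|z(\tau_0+\ell)\|\le\frac d6+C\sup_IY .$$
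By the first inequality of (5.3) and by (5.8),
$$|Y(\tau)-Y(\sigma)|\le Cd\,|\tau-\sigma|^{1/2}\quad\text{on }I.$$
Since $Y\le2|z|_2$, it suffices to take for $G$ a sufficiently fine grid in $[0,\ell]$. ∎

## 6. Existence of exponential attractors

We first count the possible final values of a family of regular arcs.

**Lemma 6.1.** *Consider a family of regular arcs on $[0,\Theta]$ whose initial values form a set of diameter at most $d$, where $d>0$. Their final values can be covered by at most $Ce^{C\Theta}(1+1/d)^C$ sets of diameter at most $Cd\,2^{-\Theta/\ell}$.*

*Proof.* Divide $[0,\Theta]$ into $n=\lfloor\Theta/\ell\rfloor$ intervals of length $\ell$ and a remainder. Call one of the full intervals *good* for an arc if $\int\mu^2\le\delta$ over it. Call the other intervals, including the remainder, *bad*. By Lemma 4.4, each arc has at most $n_0$ bad intervals, where $n_0$ is independent of the arc and of $\Theta$.

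Sort the arcs into at most $2^n$ classes according to their sets of bad intervals. We subdivide each class, one interval at a time. Suppose that a subclass has diameter at most $d_j$ at the beginning $\tau_0$ of an interval.

If the interval is good, Lemma 5.3 shows that the vectors $(u(\tau_0+s))_{s\in G}$ lie in a ball of radius $Ld_j$ in $(H_0^1)^G$, with the maximum norm. By compactness of $H_0^1\subset L^2$ and scaling, the subclass splits into at most $C$ parts on which these vectors have diameter at most $d_j/(4C_2)$ in $(L^2)^G$. The number of parts is bounded independently of $d_j$. By Lemma 5.3, each part has diameter at most $d_{j+1}:=d_j/2$ at the end of the interval.

If the interval is bad, split the subclass into at most $C(1+1/d_j)^{\operatorname{rank}P}$ parts on which the values of $Pu$ at the end of the interval have $L^2$-diameter at most $d_j$. By Lemma 5.2, each part then has diameter at most $d_{j+1}:=C_3d_j$, for a constant $C_3\ge1$.

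Starting from $d_0=d$, we always have $d_j\ge2^{-n}d$. The final diameters are at most $(2C_3)^{n_0}2^{-n}d$. The total number of parts is at most
$$(2C)^n\big[C(1+2^n/d)^{\operatorname{rank}P}\big]^{n_0}.$$
This proves the lemma. ∎

Let $\mathcal R(\Theta)$ be the set of final values of regular arcs of length $\Theta$. Taking $d=1+\operatorname{diam}B_0$ in Lemma 6.1 gives
$$\mathcal N\big(\mathcal R(\Theta),C2^{-\Theta/\ell}\big)\le Ce^{C\Theta}.\tag{6.1}$$

We also note the following fact.

$(*)$ *If $y=u(t)\in S(t)$ is not an equilibrium, then the maximal arc of $u$ ending at $y$ has length at least $c_0t$.*

Indeed, if $u_t\ne0$ on $(0,t]$, this follows from $d\tau/dt\ge c_0$. Otherwise $\rho\to0$ at the left end of the arc. Since $\rho'\le K_0\rho$, the length of the arc is then infinite.

**Lemma 6.2.** *There is $\omega\in(0,c_0]$ such that $\mathcal N(S(t),Ce^{-\omega t})\le Ce^{Ct}$ for all $t\ge0$.*

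*Proof.* For $0<\sigma\le C$, put
$$\mathcal E(\sigma)=\{y\in B_1:|\Delta y-g(y)|_{p'}\le\sigma\}.$$
For the difference $z$ of two elements of this set, we have $q\le C\sigma\|z\|$. Hence (5.5) gives $\|z\|\le C(\sigma+|Pz|_2)$, and so
$$\mathcal N(\mathcal E(\sigma),C\sigma)\le C\sigma^{-\operatorname{rank}P}.\tag{6.2}$$

Let $y\in S(t)$ be a non-equilibrium. By $(*)$, it is the final value of an arc on $(-c_0t,0]$. Put $c_1=c_0/(2K_0+2)$. If the arc is regular on $[-c_1t,0]$, then $y\in\mathcal R(c_1t)$. Otherwise Lemma 4.3 gives $Q>1$ on $(-c_0t,-c_1t)$. Since $\rho'=-Q\rho$ and $Q\ge-K_0$ everywhere,
$$|\Delta y-g(y)|_{p'}=\rho(0)\le\bar\rho\,e^{-(c_0-c_1)t+K_0c_1t}=\bar\rho\,e^{-c_0t/2}.$$
Thus $S(t)\subset\mathcal R(c_1t)\cup\mathcal E(\bar\rho e^{-c_0t/2})$. Apply (6.1) and (6.2). ∎

Since $\mathcal A\subset S(t)$ for all $t$, Lemma 6.2 already gives $\dim_F\mathcal A<\infty$. To obtain a positively invariant set which attracts exponentially, we need one more lemma.

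Call a point *tame* if it is an equilibrium or the final value of a regular arc of positive length. Put $F(y)=\bigcup_{s\ge0}T(s)\{y\}$.

**Lemma 6.3.** (i) *Every point of $S(t)$ is within distance $Ce^{-c_0t}$ of a tame point of $S(t)$.*

(ii) *Uniformly for tame $y$ and $0<\varepsilon<1$, we have $\mathcal N(F(y),C\varepsilon)\le C\varepsilon^{-C}$.*

*Proof.* (i) Suppose that $y=u(t)$ is not tame. By Lemma 4.3, $Q>1$ on the arc ending at $y$. By $(*)$, $\rho\le\bar\rho e^{-c_0t}$ at $y$.

Follow $u$ forward while $H>H_0$. During this time
$$\|u'\|=\rho\|\theta\|\le\rho(Q+K_0)^{1/2}\le C\rho Q=-C\rho'.$$
Hence $u$ moves a distance at most $Ce^{-c_0t}$. Either a regular part follows, or $\rho\to0$ and $u$ tends to an equilibrium. In both cases we find the required tame point.

(ii) Let $y_1\in F(y)$. If a solution from $y$ to $y_1$ meets an equilibrium, then $y_1\in\mathcal A$. These points are covered by Lemma 6.2.

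Otherwise $y$ and $y_1$ are joined by an arc. Concatenating it with the regular arc ending at $y$, we see from Lemma 4.3 that it is regular. Put $\Theta=\ell\log_2(1/\varepsilon)$. If the arc has length at least $\Theta$, then $y_1\in\mathcal R(\Theta)$, and (6.1) applies.

If it is shorter, (4.9) shows that $y_1$ is within $C\varepsilon$ of the value of the arc at a time $j\varepsilon\le\Theta$, with $j$ an integer. For each such $j$, apply Lemma 6.1 with $d=\varepsilon$ to all regular arcs of length $j\varepsilon$ starting at $y$. Summing over the at most $1+\Theta/\varepsilon$ values of $j$ proves (ii). ∎

*Proof of Theorem 2.3.* By Lemmas 6.2 and 6.3(i), for each integer $n\ge0$ there is a finite set $X_n\subset S(n)$ of tame points such that
$$\#X_n\le Ce^{Cn},\qquad\operatorname{dist}(S(n),X_n)\le Ce^{-\omega n}.$$
Define
$$\mathcal M=\mathcal A\cup\bigcup_{n\ge0}\ \bigcup_{y\in X_n}F(y).$$
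This set is positively invariant and is contained in $B_0$. Since $B_1$ absorbs bounded sets, $\mathcal M$ attracts them at the rate $e^{-\omega t}$.

For every $n$,
$$\mathcal M\subset S(n)\cup\bigcup_{j<n}\ \bigcup_{y\in X_j}F(y).$$
Lemma 6.2 and Lemma 6.3(ii), with $\varepsilon=e^{-\omega n}$, give $\mathcal N(\mathcal M,Ce^{-\omega n})\le Ce^{Cn}$. Hence $\mathcal M$ is totally bounded and $\dim_F\mathcal M<\infty$.

It remains to show that $\mathcal M$ is closed. By Lemma 3.3, $\mathcal A$ is closed. So consider a convergent sequence of points in $T(s_i)\{y_i\}$, with $y_i\in X_{n_i}$. If $n_i+s_i$ is unbounded, the limit lies in $\bigcap_t\overline{S(t)}=\mathcal A$. Otherwise, along a subsequence, $y_i=y$ is constant and $s_i$ converges. Lemma 3.3 then shows that the limit lies in $F(y)$.

Finally, if $A$ is bounded and $T(t)A=A$ for all $t$, then $\operatorname{dist}(A,\mathcal M)=0$. Thus $A\subset\mathcal M$. ∎

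## 7. Applications to generalized Allen–Cahn equations

We return to the equation
$$|u_t|^{p-2}u_t-\Delta u+\partial_rW(x,u)=f\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty).\tag{7.1}$$
In [1, §6.1], the potential is the sum of a convex part $j(r)$ and a non-convex perturbation. With $\varphi(u)=\frac12\|u\|^2+\int_\Omega j(u)$, the phase space is $X=D(\varphi)$, equipped with
$$d_X(u,v)=|u-v|_p+|\varphi(u)-\varphi(v)|.$$
Under the growth conditions of [1, Theorem 6.3], the strong solutions form a generalized semiflow $\mathcal G$ in $X$ with a global attractor. Those conditions hold, for example, when
$$N\le3,\qquad2<p\le4,\qquad W(r)=\tfrac14(r^2-1)^2,\qquad f\in L^\infty.\tag{7.2}$$

**Theorem 7.1.** *Assume (1.1) and the hypotheses of [1, Theorem 6.3] with $m=2$. Suppose that $j\in C^1(\mathbb R)$ and that $g=\partial_rW-f$ satisfies (g1) and (g2). Then $\mathcal G$ has an exponential attractor in $X$, and its global attractor has finite fractal dimension both in $X$ and in $H_0^1$. In particular, this holds under (7.2).*

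*Proof.* The a priori estimates in the proof of [1, Theorem 4.1] show that each $u\in\mathcal G$ satisfies $u_t\in L^p(0,t;L^p)$ and $\partial\varphi(u)\in L^{p'}(0,t;L^{p'})$. The estimate $|\Delta u|_{p'}\le C|\partial\varphi(u)|_{p'}$, recorded in [1, §6.2], and (P1) then show that $u$ is a solution in the sense of Definition 2.1.

Bounded subsets of $X$ are bounded in $H^1_0$. Moreover, $B_0\subset X$, and $d_X(u,v)\le C\|u-v\|$ on $B_0$. Hence the set $\mathcal M$ of Theorem 2.3 is an exponential attractor for $\mathcal G$ in $X$. It contains the global attractor, which is bounded and invariant. ∎

By the Hölder–Mañé theorem [13], there is consequently a bounded linear map from $H_0^1$ to some $\mathbb R^n$ which is injective on $\mathcal M$ and has a Hölder continuous inverse there. Thus finitely many linear measurements determine every state on the attractor.

**Remark 7.2.** Uniqueness does fail on the attractor. Assume (7.2) with $f=0$. Suppose that $1$ exceeds the first Dirichlet eigenvalue of $-\Delta$ and is not an eigenvalue.

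Every equilibrium satisfies $E(y)=-\frac14|y|_4^4$, so $0$ is the only one of zero energy. Near $0$, invertibility of $\Delta+1$ gives $|E(y)|^{1/2}\le C\|y\|\le C|\Delta y-g(y)|_{p'}$. By compactness, there is $e_0>0$ such that
$$|E(y)|^{1/2}\le C|\Delta y-g(y)|_{p'}\qquad\text{whenever }y\in Z,\ |y|\le1,\ -e_0<E(y)<0 .$$
Solutions issuing from small positive multiples of the first eigenfunction have negative energy. By (3.1), they satisfy $\frac d{dt}(-E)\ge c(-E)^{p'/2}$ until $E=-e_0$. Since $p'<2$, they reach this level within a time independent of the initial datum.

Upper semicontinuity of $\mathcal G$ now yields a non-constant solution with $u(0)=0$. It may be preceded by a rest of any duration at $0$, and all the resulting solutions lie on the global attractor.

**Remark 7.3.** The bound on the dimension is not explicit, because Lemmas 4.5 and 5.1 use compactness. The proof does not cover $p\ge2^*$, nor perturbations depending on $\nabla u$, for which the energy structure used in Section 4 is absent. If $\Delta$ is replaced by the $m$-Laplacian with $m>2$, the attractor can be infinite-dimensional already for $p=2$ [10].
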